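# Nonlinear response of Bloch electrons in infinite dimensions in a magnetic field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Noninteracting electrons on the infinite-dimensional hypercubic lattice are treated exactly in a uniform, time-dependent electric field and a static magnetic field of arbitrary strength and generic orientation. The magnetic field enters through one number $q$, the mean phase factor of a plaquette. We prove that for every $|q|<1$ and every nonzero constant electric field along the lattice diagonal, the Wannier-Stark ladder is replaced by a bounded density of states, the Bloch oscillations decay to zero, and the local distribution function becomes periodic in frequency. No impurities, interactions or heat bath are needed. We also find explicit formulas for the current after a short pulse and for the dc conductivity. The resistivity is linear in a weak magnetic field.

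## I. INTRODUCTION

Linear-response theory [1] describes a solid as long as the applied field leaves the electrons close to equilibrium. In superlattices, optical lattices and intense laser pulses it does not. The basic nonlinear effects in a single band are the Bloch oscillation of the current and the collapse of the spectrum into a Wannier-Stark ladder. One would like to know what destroys them, and what state is left afterward.

Turkowski and Freericks [2] solved the nonlinear response of Bloch electrons on the infinite-dimensional hypercubic lattice [3]. They found undamped Bloch oscillations, a steady-state density of states (DOS) made of delta functions, and a current that persists forever after a pulse. They omitted the magnetic field because of its complicated structure in infinite dimensions. Their Green's functions became the input for nonequilibrium dynamical mean-field theory, in which interactions damp the oscillations [4]. Orbital magnetic fields have been included in dynamical mean-field theory for equilibrium and linear response on the square lattice [5]. Crossed fields have also been studied for a single particle in two dimensions [6].

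The magnetic field alone was treated in infinite dimensions by Parisi [7], who related it to a $q$-deformed oscillator. Berkooz, Jia and Silberstein [8] showed that the equilibrium correlation functions of a hypercube version of his model are those of the double-scaled Sachdev-Ye-Kitaev (SYK) model [9]. Drives and quenches of SYK models have been solved numerically or for large interaction order [10]. We know of no treatment of the nonlinear electrical response in Parisi's field.

Here we include both fields to all orders. Our main result is that a generic magnetic field, however weak, removes the ladder and damps the Bloch oscillations completely, at every electric-field strength. The magnetic field is uniform in space, so every lattice site remains equivalent. The proof adapts the commutator method of Putnam and Kato [11] and the Hopf argument for mixing in the form given by Babillot and Coudène [12]. It also uses a regularity theorem of Miyagawa and Speicher [13].

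The Green's functions are derived in Sec. II. The current, the DOS and the distribution function are analyzed in Sec. III, and Sec. IV contains our conclusions.

## II. GREEN'S FUNCTIONS FOR BLOCH ELECTRONS IN ELECTRIC AND MAGNETIC FIELDS

We set $\hbar=e=c=1$, take unit lattice spacing, and choose the hopping $t^*/2\sqrt d$ with $t^*=\sqrt2$. A static uniform magnetic field is an antisymmetric matrix $F_{\alpha\beta}$ of plaquette fluxes. With the Peierls substitution, a hop along axis $\alpha$ is the unitary operator

$$
(T_\alpha\psi)(\mathbf x)=e^{i\sum_{\beta<\alpha}F_{\beta\alpha}x_\beta}\,\psi(\mathbf x+\mathbf e_\alpha),\qquad T_\alpha T_\beta=e^{iF_{\alpha\beta}}T_\beta T_\alpha. \tag{1}
$$

The electric field $E_\alpha=-\dot A_\alpha$ enters the one-particle Hamiltonian as

$$
h(t)=-\frac1{\sqrt{2d}}\sum_{\alpha=1}^d\left[e^{-iA_\alpha(t)}T_\alpha+e^{iA_\alpha(t)}T_\alpha^\dagger\right]. \tag{2}
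$$

For $t<0$ we take $\mathbf A=0$ and $h=h_0$. The electrons then have the occupation operator $\hat f=f(h_0-\mu)$, where $f$ is the Fermi function at temperature $T\ge0$.

A product of hops has no diagonal matrix elements unless its path closes, in which case it is a multiple of the identity. The diagonal element is therefore the same on every site and defines a trace $\tau$. Let $i\dot u_t=h(t)u_t$ with $u_0=1$. The local Green's functions and the current summed over the axes are

$$
\begin{aligned}
g^R_{loc}(t,t')&=-i\theta(t-t')e^{i\mu(t-t')}\tau(u_tu_{t'}^\dagger),\\
g^<_{loc}(t,t')&=ie^{i\mu(t-t')}\tau(u_t\hat fu_{t'}^\dagger),\\
J(t)&=\tau(\hat f\,u_t^\dagger\hat J(t)u_t),\qquad \hat J=-\textstyle\sum_\alpha\partial h/\partial A_\alpha .
\end{aligned}\tag{3}
$$

We call the magnetic field *generic* if there is a number $-1<q<1$ such that

$$
\eta_d=\frac1d\left\|\left(e^{iF_{\alpha\beta}}-q\right)_{\alpha,\beta=1}^d\right\|\longrightarrow0\qquad(d\to\infty), \tag{4}
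$$

where the norm is the operator norm. Independent fluxes with a common even distribution satisfy this almost surely, with $q=\langle\cos F\rangle$, because the norm of such a random matrix is $O(\sqrt d)$. Parisi's choice $F_{\alpha\beta}=\pm B$ gives $q=\cos B$. Randomness is not essential. If $d\equiv3\pmod4$ is prime, the signs may be the Legendre symbols of $\alpha-\beta$, which form a matrix of norm $\sqrt d$.

The Hamiltonians at different times no longer commute, so we evaluate the Dyson series. Odd moments vanish, and the even moments are

$$
\tau\big(h(t_1)\cdots h(t_{2m})\big)=\sum_\pi q^{{\rm cr}(\pi)}\prod_{\{i,j\}\in\pi}C(t_i,t_j)+\delta_m, \tag{5}
$$

$$
C(t,t')=\frac1d\sum_\alpha\cos[A_\alpha(t)-A_\alpha(t')],\qquad|\delta_m|\le(2m-1)!!\binom m2\Big(\eta_d+\frac2d\Big).
$$

Here $\pi$ runs over the pairings of $1,\dots,2m$, and ${\rm cr}(\pi)$ counts crossings. For $\mathbf A=0$ and averaged fluxes this is Parisi's rule [7]; see also Ref. [14].

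To prove Eq. (5), note that every closed path arises from a pairing by assigning an axis and an orientation to each pair. It arises exactly once if the $m$ axes are distinct. In that case Eq. (1) gives one factor $e^{\pm iF_{\alpha\beta}}$ for each crossing. At most a fraction $\binom m2/d$ of the assignments repeat an axis. Discarding the corresponding paths, and then letting the axes run freely in the remaining sum, costs at most $2\binom m2/d$ per pairing.

Now replace the crossing factors by $q$ one at a time, as in the counting lemma for quasirandom graphs [15]. With the other axes fixed, each replacement changes the average by $d^{-2}\sum_{\alpha\beta}x_\alpha(e^{\pm iF_{\alpha\beta}}-q)y_\beta$, where $|x_\alpha|,|y_\beta|\le1$. This has modulus at most $\eta_d$, and there are at most $\binom m2$ crossings. The sum over the axis and orientation of each pair then gives $C$, which proves Eq. (5).

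For an electric field of any direction and time dependence, it follows that

$$
g^R_{loc}(t,t')=-i\theta(t-t')e^{i\mu(t-t')}\sum_{m\ge0}(-1)^m\!\!\int\limits_{t>t_1>\dots>t_{2m}>t'}\!\!\!d^{2m}t\,\sum_\pi q^{{\rm cr}(\pi)}\!\prod_{\{i,j\}\in\pi}\!C(t_i,t_j), \tag{6}
$$

with an error of at most $(\eta_d+2/d)(t-t')^4e^{(t-t')^2/2}/8$. The series converges for all times. At $q=1$ it sums to $\exp(-\frac12\iint C)$, which is the result of Ref. [2].

From now on we follow Ref. [2] and take $\mathbf A=A(t)(1,1,\dots)$, so that $C=\cos[A(t)-A(t')]$. Introduce two modes with $a_ja_k^\dagger-qa_k^\dagger a_j=\delta_{jk}$ on their Fock space $\mathcal F$, with vacuum $\Omega$, and put $X_j=a_j+a_j^\dagger$. Vacuum expectation values of the $X_j$ obey Wick's theorem with a factor $q$ per crossing [16]. Hence Eq. (5) is reproduced at $d=\infty$ by

$$
h=X_1\cos A+X_2\sin A,\qquad\hat J=X_1\sin A-X_2\cos A,\qquad\tau(b)=\langle\Omega,b\,\Omega\rangle. \tag{7}
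$$

The two energy functions $\epsilon(\mathbf k)$ and $\bar\epsilon(\mathbf k)$ of Ref. [2] have become noncommuting operators.

We need the following standard facts (Ref. [17], Theorems 1.10 and 2.11, Propositions 2.3 and 2.9). The $X_j$ are bounded, and $\tau$ is a faithful trace on the von Neumann algebra $\mathcal M$ that they generate. The vectors $b\Omega$ with $b\in\mathcal M$ are dense in $\mathcal F$, and $b\Omega=0$ implies $b=0$. Rotations of $(X_1,X_2)$ are implemented by unitaries that fix $\Omega$. The distribution of $X_1$, which is the equilibrium DOS, is

$$
\rho_0(x)=\frac{\sqrt{1-q}}\pi\,\sin\vartheta\;(q;q)_\infty\,|(qe^{2i\vartheta};q)_\infty|^2,\qquad x=\frac{2\cos\vartheta}{\sqrt{1-q}}, \tag{8}
$$

where $(z;q)_\infty=\prod_{k\ge0}(1-zq^k)$. Its monic orthogonal polynomials $H_n$ have squared norms $[n]_q!=\prod_{k=1}^n(1-q^k)/(1-q)$. If $X$ is the field operator of a unit vector $v$, then $H_n(X)\Omega=v^{\otimes n}$. Finally, the $q$-Mehler formula gives

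$$
p(x,x')\equiv\sum_n\frac{q^nH_n(x)H_n(x')}{[n]_q!}=\frac{(q^2;q)_\infty}{|(qe^{i(\vartheta+\vartheta')};q)_\infty(qe^{i(\vartheta-\vartheta')};q)_\infty|^2}. \tag{9}
$$

All three quantities in Eq. (3) converge as $d\to\infty$ to their values computed from Eq. (7). If $f$ is a polynomial, this follows from Eq. (5) by dominated convergence, since the moments are bounded by $(2m-1)!!$ and $\hat J$ is $h$ with $A$ shifted by $-\pi/2$. By the Cauchy-Schwarz inequality, replacing $f$ by a polynomial costs at most their root-mean-square difference in the DOS of $h_0$. As $d\to\infty$ this tends to their distance in $L^2(\rho_0)$, which can be made arbitrarily small. Everything below refers to $d=\infty$.

## III. ANALYTIC RESULTS

We examine the current first. Expand $f(x-\mu)=\sum_nf_nH_n(x)$, so that $f_1=\tau(\hat fX_1)$ is the initial kinetic energy. We have $\tau(\hat f\hat J(t))=f_1\sin A(t)$. Moreover, $[h(s),\hat J(t)]=-\cos[A(s)-A(t)]\,[X_1,X_2]$, and $[X_1,X_2]$ has mean-square modulus $2(1-q)$. Integrating the equation of motion gives

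$$
|J(t)-f_1\sin A(t)|\le t\sqrt{2(1-q)}. \tag{10}
$$

The sinusoidal current of Ref. [2] therefore survives for $t\ll(1-q)^{-1/2}$. The long-time behavior is entirely different.

Suppose that a pulse ends at $t_E$ and leaves a constant $A$. Then $h=X$ and $\hat J=Y$ are a rotated copy of the pair $X_1,X_2$ (up to a sign). In $\tau(YH_n(X)YH_k(X))$ every $X$ contraction crosses the $Y$ contraction, so this trace equals $\delta_{nk}q^n[n]_q!$. Hence

$$
\tau\big(Y\varphi(X)Y\chi(X)\big)=\iint\varphi(x)\chi(x')\,d\nu,\qquad d\nu=p(x,x')\rho_0(x)\rho_0(x')\,dx\,dx'. \tag{11}
$$

This is a known double-scaled SYK two-point function [8,9]. It identifies the closed span $\mathcal Y$ of the vectors $\varphi(X)Y\chi(X)\Omega$ with $L^2(\nu)$. For $t>t_E$, the current is the scalar product of $e^{i(x-x')(t-t_E)}$ with a fixed function, namely the projection of $u_{t_E}\hat fu_{t_E}^\dagger\Omega$ onto $\mathcal Y$. Since $\nu$ has a density, the Riemann-Lebesgue lemma shows that *the current decays to zero after every pulse*.

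For a delta-function pulse, in which the vector potential jumps from $0$ to $A$ at $t=0$, the full nonlinear current is

$$
J(t)=\sin A\sum_{n\ge1}f_n\cos^{n-1}\!A\iint\frac{H_n(x)-H_n(x')}{x-x'}\cos[(x-x')t]\,d\nu. \tag{12}
$$

To derive this, let $v$ and $v'$ be the one-particle vectors of $X$ and $Y$. Every vector in $\mathcal Y$ contains exactly one $v'$. The part of $H_n(X_1)\Omega=(v\cos A+v'\sin A)^{\otimes n}$ with one $v'$ is

$$
\sin A\cos^{n-1}\!A\sum_{k=0}^{n-1}v^{\otimes k}\otimes v'\otimes v^{\otimes(n-1-k)}.
$$

The sum is the derivative of $H_n(X\cos\xi+Y\sin\xi)\Omega$ at $\xi=0$. It therefore lies in $\mathcal Y$, where it corresponds to the divided difference of $H_n$. Summing over $n$, which converges in norm, and using the symmetry of $\nu$ gives Eq. (12).

In linear response, Eq. (11) turns the Kubo-Greenwood formula [1] into $\sigma_{dc}=\pi\int(-f')\rho_0^2\,p(x,x)\,dx$. The infinite products in Eqs. (8) and (9) cancel, leaving $\rho_0(x)p(x,x)=\sin\vartheta/(\pi\sqrt{1-q})$. Thus

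$$
\sigma_{dc}=\frac1{\sqrt{1-q}}\int dx\,[-f'(x-\mu)]\,\rho_0(x)\sqrt{1-\tfrac14(1-q)x^2}. \tag{13}
$$

The conductivity per axis is $\sigma_{dc}/d$. It is finite, and for $q=\cos B$ the resistivity is proportional to $|B|$ at small $B$.

We turn to the DOS in a constant field, $A=-Et$ with $E>0$. With $Z_\pm=(X_1\pm iX_2)/2$ the Hamiltonian is

$$
h(t)=e^{iEt}Z_++e^{-iEt}Z_-.
$$

It is convenient to define $u_t$ from this expression for negative $t$ as well. Let $N$ be the generator of rotations. It has integer spectrum, and $N\Omega=0$ and $[N,Z_\pm]=\pm Z_\pm$. The Hamiltonian in the scalar gauge is $K=X_1+EN$, and differentiation verifies that

$$
e^{iKt}=u_t^\dagger e^{iEtN},\qquad w_t\equiv u_t^\dagger\Omega=e^{iKt}\Omega. \tag{14}
$$

For $t,t'>0$ we have $\tau(u_tu_{t'}^\dagger)=\langle w_t,w_{t'}\rangle=\int e^{-i\omega(t-t')}\rho(d\omega)$, where $\rho$ is the spectral measure of $K$ in $\Omega$. Apart from the shift by $\mu$, this is the steady-state DOS. Without a magnetic field it is the Wannier-Stark ladder.

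> *For every $|q|<1$ and $E>0$, the steady-state DOS is given by a bounded function $\rho(\omega)$. It has no delta functions and no singular continuous part.*

The proof uses two operators $D_\pm$, defined on products $b=Y_1\cdots Y_n$ of the $Z_\pm$ by

$$
D_\pm\,b\Omega=\sum_{k:\,Y_k=Z_\pm}\tau(Y_{k+1}\cdots Y_n)\;Y_1\cdots Y_{k-1}\Omega. \tag{15}
$$

Equivalently, $D_\pm=D_1\mp iD_2$ with $D_j=({\rm id}\otimes\tau)\partial_j$, where $\partial_j$ is the free difference quotient with respect to $X_j$. We use two published results. First, $(X_1,X_2)$ has Lipschitz conjugate variables for every $|q|<1$ (Ref. [13], Theorem 1.1). Second, that property implies $\|({\rm id}\otimes\tau)(\partial_jb)\|_2\le{\rm const}\,\|b\|_2$ for all polynomials $b$, where $\|b\|_2=\|b\Omega\|$ (Ref. [18], in the form stated in Ref. [19], Sec. 2.4). Hence the $D_\pm$ extend to bounded operators on $\mathcal F$, with norms at most some $\kappa$. No such operators exist at $q=1$.

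Let $P=|\Omega\rangle\langle\Omega|$, and define the right multiplications $R_\pm b\Omega=bZ_\pm\Omega$. They are bounded, commute with $\mathcal M$, and obey $R_+^\dagger=R_-$. We have

$$
[D_\pm,Z_\pm]=P,\qquad[D_\pm,Z_\mp]=0,\qquad[D_+,R_+]+[D_-,R_-]=1+P. \tag{16}
$$

The first two relations are read off from Eq. (15). The third is a telescoping identity of the type used by Dabrowski [20]. Put $b_k=\tau(Y_{k+1}\cdots Y_n)Y_1\cdots Y_k$. Cyclicity of the trace gives $\sum_\pm D_\pm R_\pm b\Omega=(2b+\sum_{k=1}^nb_{k-1})\Omega$, while $\sum_\pm R_\pm D_\pm b\Omega=\sum_{k=1}^nb_k\Omega$. The difference is $(b+\tau(b))\Omega$, as claimed.

Equation (16) has two consequences. Taking the expectation value of the third relation gives

$$
\|\psi\|\le2\kappa\left(\|R_+\psi\|+\|R_-\psi\|\right). \tag{17}
$$

In addition, each $R_\pm$ is injective. Indeed, the projections $Q_\pm$ onto the kernels of $Z_\pm$ have equal traces, by the polar decomposition. They satisfy $Q_-PQ_+=Q_-[D_+,Z_+]Q_+=0$, so $\tau(Q_-)\tau(Q_+)=0$ and both vanish. The $R_\pm$ are antiunitarily equivalent to the $Z_\mp$, so they too have no kernel.

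Since $[D_\pm,h(t)]=e^{\pm iEt}P$, the equation of motion for $D_\pm$ integrates to

$$
\Gamma_\pm(t_1,t_2)\equiv\int_{t_1}^{t_2}e^{\pm iEs}|w_s\rangle\langle w_s|\,ds=i\left(u_{t_2}^\dagger D_\pm u_{t_2}-u_{t_1}^\dagger D_\pm u_{t_1}\right). \tag{18}
$$

The norm of this operator is at most $2\kappa$, however long the time interval. From Eq. (14) we also find $Kw_s=u_s^\dagger h(s)\Omega=(e^{iEs}R_++e^{-iEs}R_-)w_s$. Therefore

$$
K\int_{t_1}^{t_2}|w_s\rangle\langle w_s|\,ds=R_+\Gamma_+(t_1,t_2)+R_-\Gamma_-(t_1,t_2), \tag{19}
$$

whose norm is at most $C_1=4\kappa\|Z_+\|$.

Write $\Psi[\varphi]=\varphi(K)\Omega$. The same equation for $Kw_s$ gives the recursion

$$
\Psi[\omega\varphi(\omega)]=R_+\Psi[\varphi(\omega+E)]+R_-\Psi[\varphi(\omega-E)] \tag{20}
$$

for $\varphi=e^{is\omega}$. Finite measures are determined by their Fourier transforms, so Eq. (20) holds for all bounded Borel functions $\varphi$ of compact support. Shifting $\varphi$, we may also write it as

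$$
R_\pm\Psi[\varphi]=\Psi[\omega\varphi(\omega\mp E)]-R_\mp\Psi[\varphi(\omega\mp2E)]. \tag{21}
$$

Let $I$ be a compact interval that does not contain $0$. The matrix element of Eq. (19) between $\Psi[1_I/\omega]$ and $\Psi[1_I]$ gives

$$
\int_{t_1}^{t_2}\Big|\int_Ie^{-i\omega s}\rho(d\omega)\Big|^2ds\le\frac{C_1\,\rho(I)}{{\rm dist}(I,0)}.
$$

Let the time interval grow to the whole line. By Plancherel's theorem, $\rho$ has a density on $I$, and the left side tends to $2\pi\int_I\rho^2$. Shrinking $I$ shows that $2\pi|\omega|\rho(\omega)\le C_1$ almost everywhere.

It remains to treat $\omega$ near zero. Take $\varphi=1_I$ with $I\subset(-E/2,E/2)$ in Eq. (21). The right side involves only $|\omega|\ge E/2$, so its norm is $O(|I|^{1/2})$. Equation (17) then gives $\rho(I)=\|\Psi[1_I]\|^2=O(|I|)$. This completes the proof.

The broadening is easy to evaluate at large $E$. Over one Bloch period $t_B=2\pi/E$, the Dyson series gives $u_{t_B}=1-it_B[Z_+,Z_-]/E+O(E^{-3})$. Hence $u_{Es}\to e^{-is[Z_+,Z_-]}$ in norm as $E\to\infty$. In the variable $E\omega$, the DOS therefore tends to the distribution of $[Z_+,Z_-]$, whose variance is $(1-q)/2$. The central rung of the ladder acquires the width $\sqrt{(1-q)/2}\,/E$.

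We now come to the main result, the approach to a steady state. The Heisenberg evolution in the scalar gauge is

$$
\gamma_t(b)=e^{iKt}be^{-iKt}=u_t^\dagger e^{iEtN}be^{-iEtN}u_t.
$$

It preserves $\mathcal M$ and $\tau$, so $S_tb\Omega=\gamma_t(b)\Omega$ defines a unitary group on $\mathcal F$. The Floquet operator $u_{t_B}=e^{-iKt_B}$ belongs to $\mathcal M$. Its bounded functions, which are the $E$-periodic functions of $K$, form an algebra $\mathcal W\subset\mathcal M$ of conserved quantities. Let $\Pi$ be the orthogonal projection onto the closure of $\mathcal W\Omega$. As usual, we write $\Pi(b)\in\mathcal W$ for the conditional expectation defined by $\Pi(b)\Omega=\Pi b\Omega$.

> *For every $|q|<1$, every $E>0$ and all $b,b'\in\mathcal M$,*
> $$\lim_{t\to\infty}\tau\big(b'\gamma_t(b)\big)=\tau\big(b'\,\Pi(b)\big). \tag{22}$$
> *In particular, at every initial temperature and filling,*
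> $$\lim_{t\to\infty}J(t)=0. \tag{23}$$

The proof has three steps. We first take the infinite-time limit of Eq. (18). We then show that anything commuting with this limit lies in $\mathcal W$. Finally, we apply this to the long-time limits of observables.

For the first step, let $\Sigma=\{\omega:\rho(\omega)>0\}$. Identify the closed span $\mathcal K$ of the $w_s$ with $L^2(\Sigma,d\omega)$ through $\Psi[\varphi]\leftrightarrow\sqrt\rho\,\varphi$. Because $\rho$ is bounded, the map $(\Lambda\psi)(s)=\langle w_s,\psi\rangle$ is bounded from $\mathcal F$ to $L^2(\mathbb R)$. Thus $\Gamma_\pm(t_1,t_2)=\Lambda^\dagger1_{[t_1,t_2]}e^{\pm iEs}\Lambda$ converges strongly, together with its adjoint, when either endpoint goes to infinity.

Put $\Gamma_\pm=\Gamma_\pm(-\infty,\infty)$ and $\Gamma_0=R_+\Gamma_++R_-\Gamma_-$. Equation (19) and the closedness of $K$ give $\Gamma_0=K\Lambda^\dagger\Lambda$. These operators vanish on $\mathcal K^\perp$, and Fourier transformation shows that on $\mathcal K$

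$$
\begin{aligned}
(\Gamma_\pm\psi)(\omega)&=2\pi\sqrt{\rho(\omega)\rho(\omega\pm E)}\;\psi(\omega\pm E),\\
(\Gamma_0\psi)(\omega)&=2\pi\,\omega\rho(\omega)\,\psi(\omega).
\end{aligned}\tag{24}
$$

For the second step, suppose that $z\in\mathcal M$ commutes with $\Gamma_+$ and $\Gamma_-$. We claim that $z\in\mathcal W$. Since $z$ commutes with $R_\pm$, it commutes with $\Gamma_0$. It therefore commutes with the real multiplication operators

$$
\Gamma_\pm\Gamma_\mp=4\pi^2\rho(\omega)\rho(\omega\pm E),\qquad\Gamma_0\Gamma_\pm\Gamma_0\Gamma_\mp=\omega(\omega\pm E)\,(\Gamma_\pm\Gamma_\mp)^2, \tag{25}
$$

and with all bounded Borel functions of these operators and $\Gamma_0$.

Let $\Sigma_\pm$ be the set on which both $\Gamma_0$ and $\Gamma_0\Gamma_\pm\Gamma_0\Gamma_\mp$ are positive. On this set Eq. (25) determines $\omega(\omega\pm E)$, which is strictly increasing there, and hence determines $\omega$. So $z$ commutes with multiplication by any bounded function supported in $\Sigma_+\cup\Sigma_-$.

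These two sets cover $\Sigma\cap(E,\infty)$ up to a null set. To see this, let $I\subset(E,\infty)$ be a bounded Borel set with $\rho(I+E)=\rho(I-E)=0$. Then Eq. (20) gives $\Psi[\omega1_I]=0$, and so $\rho(I)=0$.

It follows that $z$ preserves $L^2(\Sigma\cap(E,\infty))$ and commutes with all multiplications there. It is therefore itself multiplication by a bounded function $\zeta(\omega)$ on that subspace. Commutation with $\Gamma_+$ gives $\zeta(\omega)=\zeta(\omega+E)$ for almost every $\omega\in(E,2E)$ such that both points lie in $\Sigma$. Hence $\zeta$ agrees on $\Sigma\cap(E,3E)$ with a bounded $E$-periodic function $\tilde\zeta$.

The operator $y=z-\tilde\zeta(K)$ belongs to $\mathcal M$, and it annihilates $\Psi[\varphi]$ for all $\varphi$ supported in $(E,3E)$. Apply $y$ to Eq. (21). Since $y$ commutes with $R_\pm$, and these are injective, $y$ also annihilates $\Psi[\varphi]$ for $\varphi$ supported in $(0,E)$ or in $(3E,4E)$. Repeating this covers the whole axis, so $y\Omega=0$. Therefore $y=0$ and $z\in\mathcal W$.

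For the third step, observe that $u_t\to0$ weakly as $t\to\pm\infty$. Indeed, $\langle b'\Omega,u_tb\Omega\rangle=\langle w_t,bb'^\dagger\Omega\rangle$ is the Fourier transform of an integrable function. If $b$ is a product of the $Z_\pm$, then $[D_\pm,b]$ has finite rank by Eq. (16), and $e^{iEtN}be^{-iEtN}$ is a phase times $b$. Equation (18) then gives

$$
\big[D_\pm-i\Gamma_\pm(0,t),\,\gamma_t(b)\big]=(\text{phase})\;u_t^\dagger[D_\pm,b]\,u_t\longrightarrow0 \tag{26}
$$

weakly as $t\to\pm\infty$.

Take any sequence $t_k\to\infty$ along which $S_{t_k}$ has a weak limit $S$. For each $b\in\mathcal M$, the bounded sequences $\gamma_{t_k}(b)$ and $\gamma_{-t_k}(b)$ then converge weakly to elements $\Phi(b)$ and $\Phi'(b)$ of $\mathcal M$. These have norm at most $\|b\|$ and are determined by $\Phi(b)\Omega=Sb\Omega$ and $\Phi'(b)\Omega=S^\dagger b\Omega$. The strong convergence in the first step allows us to pass to the limit in Eq. (26):

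$$
\big[D_\pm-i\Gamma_\pm(0,\infty),\Phi(b)\big]=0,\qquad\big[D_\pm+i\Gamma_\pm(-\infty,0),\Phi'(b)\big]=0. \tag{27}
$$

So far $b$ is a polynomial. For general $b\in\mathcal M$, Kaplansky's density theorem provides uniformly bounded polynomials $b_n$ with $b_n\Omega\to b\Omega$. Then $\Phi(b_n)\to\Phi(b)$ and $\Phi'(b_n)\to\Phi'(b)$ strongly, so Eq. (27) holds on all of $\mathcal M$.

The operator $S$ commutes with every $S_t$, and hence with $S^\dagger$. Therefore $z=\Phi(\Phi'(b))=\Phi'(\Phi(b))$ satisfies both relations in Eq. (27). Subtracting them shows that $z$ commutes with $\Gamma_\pm$, so $z\in\mathcal W$ by the second step. Thus the range of $S^\dagger S$ lies in the range of $\Pi$.

If $\Pi\psi=0$, then $\|S\psi\|^2=\langle\psi,S^\dagger S\psi\rangle=0$. On the range of $\Pi$, every $S_t$ is the identity. Hence $S=\Pi$. Every sequence of times tending to infinity has a subsequence along which $S_t$ converges weakly, so $S_t\to\Pi$ weakly. This proves Eq. (22).

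For the current, we have $J(t)=\tau(\hat f\gamma_t(\hat J_0))$ with $\hat J_0=i(Z_+-Z_-)$, and

$$
\frac d{dt}\gamma_t(X_1)=E\,\gamma_t(\hat J_0). \tag{28}
$$

Since $\Pi S_t=\Pi$, Eq. (28) gives $\Pi(\hat J_0)=0$, and Eq. (23) follows. The same equations show that the total Joule heat $E\int_0^\infty J\,dt$ converges, to the value $\tau(\hat f\,\Pi(X_1))-f_1$.

Equation (22) also determines the form of the local quasiparticle distribution function, which was found to oscillate strongly in Ref. [2]. Write $\Pi(\hat f)=n(K)$. The function $n$ has period $E$, and $0\le n\le1$ because $0\le\hat f\le1$. Using $u_{t'}^\dagger u_{t'+s}=\gamma_{t'}(u_s)$ in Eq. (3), we obtain

$$
\lim_{t'\to\infty}g^<_{loc}(t'+s,t')=ie^{i\mu s}\int d\omega\,e^{-i\omega s}\,n(\omega)\rho(\omega). \tag{29}
$$

In the steady state, the local distribution function is thus the periodic function $n(\omega)$. It is the only memory of the initial state that local observables retain.

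## IV. CONCLUSIONS

We have extended the exact nonlinear response of Bloch electrons in infinite dimensions to a static magnetic field of arbitrary strength and generic orientation. The solution of Ref. [2] is the singular point $q=1$ of a one-parameter family, and none of its long-time features survives for $|q|<1$. The current left by a pulse decays, and the dc conductivity is finite. In a constant field, the Wannier-Stark ladder becomes a bounded DOS, the Bloch oscillations vanish, and the occupation relaxes to a function of the quasienergy alone.

The limit $d\to\infty$ was taken before the long-time limit, and the results of Sec. III are for an electric field along the diagonal. Equation (10) bounds the lifetime of the oscillations from below, but we have not obtained their rate of decay. That rate, and the competition between this magnetic damping and the damping caused by interactions, remain open.
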